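\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\ii}{{\rm i}}
\newcommand{\ee}{{\rm e}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\bA}{{\boldsymbol A}}
\newcommand{\bB}{{\boldsymbol B}}
\newcommand{\bM}{{\boldsymbol M}}
\newcommand{\be}{{\boldsymbol e}}
\newcommand{\beps}{{\boldsymbol\varepsilon}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{question}{Question}[section]
\newtheorem{conjecture}{Conjecture}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Optimal frames for phase retrieval with $2^s$ vectors]{Optimal Frames for Phase Retrieval with $2^s$ Vectors and Small Sums of Roots of Unity}
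\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper studies the smallest condition number for phase retrieval that $m$ vectors in $\R^2$ can have. Xu, Xu and Zhang showed that it equals $(1-1/(m\sin\frac{\pi}{2m}))^{-1/2}$ unless $m$ is a power of two, in which case it is strictly larger. We prove that the excess in that case is $\exp(-m^{1+o(1)})$. More precisely, it lies between $\exp(-Cm\log m)$ and $C\exp(-cm/\log m)$. The same estimates hold for the deficit in Reinhardt's problem on convex $m$-gons of unit diameter and maximal perimeter, where the best earlier upper bound was of the form $\exp(-c\log^2m)$. The main step is to find very small signed sums of roots of unity by applying the reverse Minkowski theorem to a cyclotomic lattice. We also show that every optimal frame in $\R^2$ is tight, and that every optimal $m$-gon has $m$ diameters.
\end{abstract}

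\maketitle

\section{Introduction}

\subsection{Problem setup}
In real phase retrieval, a signal $x\in\R^d$ is to be recovered up to sign from the vector $|\bA x|=(|\ip{a_j}{x}|)_{j=1}^m$, where $\bA=[a_1,\dots,a_m]^T\in\R^{m\times d}$. Put $\dist(x,y)=\min\{\|x-y\|_2,\|x+y\|_2\}$, and let $L_\bA$ and $U_\bA$ be the best constants in
\[
L_\bA\dist(x,y)\le\big\||\bA x|-|\bA y|\big\|_2\le U_\bA\dist(x,y),\qquad x,y\in\R^d .
\]
The \emph{condition number} $\beta_\bA=U_\bA/L_\bA$ measures how sensitive the recovery is to noise. We call the frame $\{a_1,\dots,a_m\}$ \emph{optimal} if $\bA$ minimizes $\beta_\bA$ over $\R^{m\times d}$, and \emph{tight} if $\bA^T\bA$ is a positive multiple of the identity.

Throughout the paper $d=2$ and $m\ge3$. Xia, Xu and Xu \cite{XXX} proved that
\[
\Delta_m:=\min_{\bA\in\R^{m\times2}}\beta_\bA-\bar\beta_m\ge0,
\qquad\text{where}\quad
\bar\beta_m:=\Big(1-\frac1{m\sin\frac{\pi}{2m}}\Big)^{-1/2}.
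\]
Xu, Xu and Zhang \cite{XXZ} then showed that minimizing $\beta_\bA$ is equivalent to Reinhardt's problem \cite{Rei} of maximizing the perimeter of a convex $m$-gon of unit diameter. Their main theorem states that $\Delta_m=0$ if $m$ has an odd prime factor, and that $\Delta_m>0$ if $m=2^s$. It gives no estimate in the second case.

For $m=2^s$, Reinhardt's problem has been solved for $m=4$ \cite{Tam}, for $m=8$ \cite{AHM}, and recently, with computer assistance, for $m=16,32,64$ by Guo and Luo \cite{GL}. For general $s$, upper bounds on $\Delta_m$ follow from explicit polygons. Those of Bingane \cite{Bin1,Bin2} give $O(m^{-6})$ and $O(m^{-8})$. The best bound we know of comes from the polygons of Xue, Lian, Wang and Zhang \cite{XLWZ} (see also \cite{Bin2}):
\begin{equation}\label{eq:old}
\Delta_m=O(\pi^{2s}m^{-s-5}).
\end{equation}
The right side is $\exp(-\Theta(\log^2m))$. The computations in \cite{Bin2,MP,GL} produce much smaller values, which leads to the following question.

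\begin{question}\label{q}
How fast does $\Delta_m$ tend to zero along the powers of two?
\end{question}

\subsection{Our contribution}
We answer Question \ref{q} up to logarithmic factors in the exponent. Let $\zeta_m=\ee^{\ii\pi/m}$, and define
\[
g(\beps):=\sum_{j=1}^m\varepsilon_j\zeta_m^j,\qquad
\sigma_m:=\min_{\beps\in\{\pm1\}^m}|g(\beps)|.
\]
It is known that $\sigma_m=0$ exactly when $m$ has an odd prime factor (see \cite{XXZ}). The letters $c$ and $C$ denote positive absolute constants, which may change from line to line.

\begin{theorem}\label{th:main}
\begin{enumerate}
\item[\rm(i)] For every integer $m\ge3$,
\[
\frac{\sigma_m^2}{25\,m^4}\le\Delta_m\le C\,\frac{\sigma_m^2}{m^4}.
\]
\item[\rm(ii)] For $m=2^s$ with $s\ge2$,
\[
\frac1{140\,m^3}\Big(\frac4m\Big)^{m/2}\le\Delta_m\le C\exp\Big(-\frac{c\,m}{\log m}\Big).
\]
In particular, $\Delta_m=\exp(-m^{1+o(1)})$ as $s\to\infty$.
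\item[\rm(iii)] For $m=2^s$ with $s\ge2$, there is a tight frame of $m$ unit vectors in $\R^2$ whose condition number is at most $\bar\beta_m+C\exp(-cm/\log m)$.
\end{enumerate}
\end{theorem}

\begin{remark}
Part {\rm(i)} contains the dichotomy of \cite{XXZ}. It also shows that the strategy of Mulansky and Potschka \cite{MP}, who first minimize $|g(\beps)|$ and then adjust the polygon, loses at most a constant factor. The main assertion is the upper bound in {\rm(ii)}, which replaces the exponent $\log^2m$ in \eqref{eq:old} by $m/\log m$. Its proof is not constructive. We expect the true exponent to be of order $m$, but we do not prove this; see Section \ref{sec:disc}.
\end{remark}

A convex $m$-gon of unit diameter has perimeter at most $2m\sin\frac\pi{2m}$ and width at most $\cos\frac\pi{2m}$ (see \cite{Rei,Bin2}). Our proof shows that both bounds are very nearly attained.

\begin{corollary}\label{cor:polygon}
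Let $m=2^s$ with $s\ge2$. There is a convex $m$-gon of unit diameter whose perimeter and width are within $C\exp(-cm/\log m)$ of $2m\sin\frac\pi{2m}$ and $\cos\frac\pi{2m}$, respectively. There is also an equilateral convex $m$-gon of unit diameter whose perimeter satisfies the same estimate.
\end{corollary}

The earlier bounds were $O(\pi^sm^{-(s+7)/2})$ for the width \cite{XLWZ} and $O(m^{-4})$ for the perimeter of equilateral polygons \cite{Mos,BA}.

We next describe the optimal frames. When $m$ has an odd prime factor, they are classified in \cite[Theorem 1.2]{XXZ}. The following theorem needs no assumption on $m$. We identify $\R^2$ with $\CC$, and write $\nu_j(\beps)$ for either square root of $\varepsilon_j\zeta_m^j$.

\begin{theorem}\label{th:struct}
Let $m\ge3$, and let $\{a_1,\dots,a_m\}\subset\R^2$ be an optimal frame.
\begin{enumerate}
\item[\rm(i)] The frame is tight.
\item[\rm(ii)] There is $\beps\in\{\pm1\}^m$ with $|g(\beps)|\le C\sigma_m$ such that, after scaling, rotating and relabeling the frame,
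\[
\sum_{j=1}^m\dist(a_j,\nu_j(\beps))\le C\sigma_m\le C\exp\Big(-\frac{c\,m}{\log m}\Big).
\]
\item[\rm(iii)] The vectors $a_j$ all have the same norm if and only if $m$ is not a power of two.
\end{enumerate}
\end{theorem}

\begin{remark}
Part {\rm(i)} settles the planar case of \cite[Conjecture 1.2]{XXZ}. Part {\rm(iii)} follows from Theorem \ref{th:sat}, which says that every optimal $m$-gon has $m$ diameters. For powers of two this was a conjecture in \cite{MP}, and it was proved for $m=16,32,64$ in \cite{GL}.
\end{remark}

\section{Preliminaries}

\subsection{Notation}
We write $[m]=\{1,\dots,m\}$, and $\ip zw=\operatorname{Re}(z\bar w)$ for $z,w\in\CC$. The distance from $x\in\R$ to the nearest integer is $\|x\|_{\R/\Z}$. We put
\[
h:=\frac\pi m,\qquad q(\gamma):=2\sin\frac\gamma2,\qquad \ell:=q(h),
\]
so that $3/m\le\ell<\pi/m$. For $k\ge2$ we have $\sum_{j=1}^k\zeta_k^{2j}=0$, and hence
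\begin{equation}\label{eq:parseval}
\sum_{j=1}^k\ip y{\zeta_k^j}^2=\frac k2|y|^2,\qquad y\in\CC.
\end{equation}
The average of $|g(\beps)|^2$ over $\{\pm1\}^m$ is $m$, so $\sigma_m\le\sqrt m$.

\subsection{Condition numbers and polygons}
For $I\subset[m]$, let $\bA_I$ consist of the rows of $\bA$ indexed by $I$.

\begin{theorem}[\cite{BW}]\label{th:BW}
For every real matrix $\bA$ we have $U_\bA=\|\bA\|_2$ and
\[
L_\bA^2=\min_{I\subset[m]}\big(\lambda_{\min}(\bA_I^T\bA_I)+\lambda_{\min}(\bA_{I^c}^T\bA_{I^c})\big).
\]
\end{theorem}

Call $\be=(e_1,\dots,e_m)\in\CC^m$ \emph{closed} if $\sum_je_j=0$. The entries of a closed $\be$, sorted by argument, are the edges of a possibly degenerate convex polygon. Its width in a unit direction $u$ is $\frac12\sum_j|\ip{e_j}u|$. With $e_I:=\sum_{j\in I}e_j$, its perimeter and diameter are therefore
\[
p(\be)=\sum_{j=1}^m|e_j|,\qquad
D(\be)=\frac12\max_{|u|=1}\sum_{j=1}^m|\ip{e_j}u|
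=\frac12\max_{\beps}\Big|\sum_{j=1}^m\varepsilon_je_j\Big|=\max_{I\subset[m]}|e_I|.
\]
Suppose that $z_1,\dots,z_m,-z_1,\dots,-z_m$ are the vertices of a convex polygon in cyclic order, and put $z_0=-z_m$. The width formula for this polygon reads
\begin{equation}\label{eq:zono}
\frac12\sum_{j=1}^m|\ip{z_j-z_{j-1}}u|=\max_{j\in[m]}|\ip{z_j}u|.
\end{equation}

\begin{theorem}[{\cite[Lemma 2.3 and Section 3.1]{XXZ}}]\label{th:XXZ}
The minimum of $\beta_\bA$ over $\R^{m\times2}$ equals its minimum over tight frames. Vectors $a_1,\dots,a_m\in\CC$, not all zero, form a tight frame if and only if $\be=(a_1^2,\dots,a_m^2)$ is closed, and then
\[
\beta_\bA=\big(1-2D(\be)/p(\be)\big)^{-1/2}.
\]
\end{theorem}

Let $p_m$ be the maximum of $p(\be)$ over all closed $\be$ with $D(\be)\le1$. A polygon attaining it is called \emph{optimal}. Reinhardt's inequality \cite{Rei} says that
\[
\delta_m:=m\ell-p_m\ge0,
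\]
and the equilateral triangle shows that $p_m\ge3$. On $[3,\pi]$, the derivative of the function $p\mapsto(1-2/p)^{-1/2}$ lies in $[-0.58,-0.46]$. Thus Theorem \ref{th:XXZ} gives
\begin{equation}\label{eq:Dd}
0.46\,\delta_m\le\Delta_m\le0.58\,\delta_m.
\end{equation}

In Section \ref{sec:struct} we shall need one fully explicit bound. For $m=2^s\ge8$, Bingane \cite{Bin1} constructed a convex $m$-gon of unit diameter and perimeter $m\ell\cos(\theta/2)$, where $\theta=h-\arcsin(\frac12\sin2h)$. Since $0\le\theta\le h-\frac12\sin2h\le\frac23h^3$, we obtain
\begin{equation}\label{eq:bingane}
\delta_m\le\frac{\pi\theta^2}8\le\frac{\pi^7}{18m^6}<\frac{168}{m^6}\qquad(m=2^s\ge8).
\end{equation}

\subsection{The reverse Minkowski theorem}
The determinant of a lattice is its covolume in its linear span, and $\det\{0\}=1$. A lattice is \emph{weakly stable} if all its sublattices have determinant at least $1$. In particular, its nonzero vectors have length at least $1$.

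\begin{theorem}[\cite{RS,LRR}]\label{th:RM}
There is an absolute constant $\kappa>0$ such that every weakly stable lattice $\Lambda\subset\R^n$, $n\ge2$, satisfies
\[
\sum_{v\in\Lambda}\exp\big(-\kappa\log n\cdot\|v\|_2^2\big)\le2.
\]
\end{theorem}

\begin{remark}
Regev and Stephens-Davidowitz \cite{RS} proved this with $\log^2n$ in place of $\log n$. For the sharp order stated here, see Letwin, Reis and Rothvoss \cite{LRR}. If one uses only \cite{RS}, our proofs go through with $m/\log^2m$ in place of $m/\log m$, which still gives $\Delta_m=\exp(-m^{1+o(1)})$.
\end{remark}

We shall verify weak stability by symmetry. The next lemma is a standard consequence of the canonical filtration of Stuhler and Grayson (see \cite{Gra}), and we include its short proof.

\begin{lemma}\label{le:stable}
Let $\Lambda\subset\R^n$ be a lattice of rank $n$ and determinant $1$. Suppose that $S\Lambda=\Lambda$ for an orthogonal map $S$ whose characteristic polynomial is irreducible over $\mathbb Q$. Then $\Lambda$ is weakly stable.
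\end{lemma}

\begin{proof}
Let $\theta$ be the minimum of $(\det M)^{1/\rank M}$ over the nonzero sublattices $M$. It is attained, because the determinant of a sublattice of rank $r$ is the length of a nonzero vector of the lattice $\bigwedge^r\Lambda$. Choose a minimizer $M$ of the largest possible rank. Then $M'=SM$ is also a minimizer, and both are primitive.

Realize quotient lattices as orthogonal projections. The natural bijection from $M/(M\cap M')$ to $(M+M')/M'$ is then an orthogonal projection, so it does not increase the determinant. Hence
\[
\det(M+M')\le\frac{\det M\cdot\det M'}{\det(M\cap M')}\le\theta^{\rank(M+M')}.
\]
So $M+M'$ is a minimizer, and it must have the same rank as $M$. The rational span of $M$ is therefore invariant under $S$. By irreducibility $\rank M=n$, and $\theta^n=\det M\ge\det\Lambda=1$.
\end{proof}

\section{Optimal polygons and small sums of roots of unity: Proof of Theorem \ref{th:main}}

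Theorem \ref{th:main} rests on two results, one arithmetic and one geometric. We state them first and prove them in the two subsections that follow.

\begin{theorem}\label{th:sigma}
For $m=2^s$ with $s\ge2$,
\[
\frac m{2\ee}\Big(\frac4m\Big)^{m/2}\le\sigma_m^2\le C\exp\Big(-\frac{c\,m}{\log m}\Big).
\]
\end{theorem}

\begin{theorem}\label{th:geom}
\begin{enumerate}
\item[\rm(i)] For every $m\ge3$, we have $0.09\,\sigma_m^2/m^4\le\delta_m\le C\sigma_m^2/m^4$.
\item[\rm(ii)] For all large $m$, there is a convex $m$-gon of unit diameter with perimeter at least $m\ell-200\pi\sigma_m^2/m^4$ and width at least $\cos\frac h2-40\pi\sigma_m/m^3$.
\item[\rm(iii)] For all large $m$, there is a closed $\be$ with $p(\be)/D(\be)\ge m\ell-2\pi^2\sigma_m/m$, in which each $e_j$ is obtained by rotating one of $\pm\zeta_m^j$ through an angle of at most $4\sigma_m/m$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{th:main} and Corollary \ref{cor:polygon}]
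Theorem \ref{th:main} (i) follows from \eqref{eq:Dd} and Theorem \ref{th:geom} (i). Part (ii) then follows from Theorem \ref{th:sigma}, since $50\ee<140$.

For the remaining assertions we may assume that $m=2^s$ is large, since regular polygons cover finitely many $m$ once $C$ is increased. Take $\be$ from Theorem \ref{th:geom} (iii). As $\sigma_m\to0$, its entries are unit vectors with distinct directions. They are the edges of an equilateral convex $m$-gon, and their square roots form a tight frame of unit vectors. Theorems \ref{th:XXZ} and \ref{th:sigma} now give Theorem \ref{th:main} (iii) and the second assertion of the corollary. The first assertion follows from Theorems \ref{th:geom} (ii) and \ref{th:sigma}.
\end{proof}

\subsection{Proof of Theorem \ref{th:sigma}}
The pigeonhole principle gives exponentially small sums with coefficients in $\{0,\pm1\}$, but it cannot exclude the coefficient $0$. We instead take random signs and estimate the characteristic function of $g(\beps)$, as was done for signed harmonic sums in \cite{BMS,KMS}. This leads to the function
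\[
F_k(\xi):=\sum_{j=1}^k\big\|\ip\xi{\zeta_k^j}\big\|_{\R/\Z}^2,\qquad\xi\in\CC.
\]
The next lemma is the key step. It shows that $F_k$ is rarely small on a range of frequencies that is exponentially large in $k$.

\begin{lemma}\label{le:freq}
Let $k\ge2$ be a power of two, let $K\ge32\kappa\log k$, and put
\[
R:=\frac{2^{k/2}}{4\sqrt k},\qquad\Omega:=\{\xi\in\CC:1/2\le|\xi|\le R\}.
\]
Then $\int_\Omega\exp(-KF_k(\xi))\,d\xi\le2\ee^{-K/32}$.
\end{lemma}

\begin{proof}
Define $T:\CC\to\R^k$ by $T\xi=(\ip\xi{\zeta_k^j})_{j=1}^k$. By \eqref{eq:parseval} we have $\|T\xi\|_2^2=\frac k2|\xi|^2$, so $W=T(\CC)$ is a plane. Let
\[
S(x_1,\dots,x_k)=(x_2,\dots,x_k,-x_1).
\]
This map is orthogonal and preserves $\Z^k$. It also preserves $W$, since $ST\xi=T(\zeta_k^{-1}\xi)$. Its characteristic polynomial $x^k+1$ is irreducible because $k$ is a power of two.

Let $Q$ be the linear map that is the identity on $W^\perp$ and multiplication by $2^{-k/2}$ on $W$. Then $Q$ commutes with $S$, and $\det Q=2^{-k}$. By Lemma \ref{le:stable}, the lattice $2Q\Z^k$ is weakly stable. Hence $\|Qn\|_2\ge1/2$ for every $n\in\Z^k\setminus\{0\}$, and Theorem \ref{th:RM} gives
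\begin{equation}\label{eq:mass}
\sum_{n\in\Z^k}\exp\big(-K\|Qn\|_2^2/8\big)\le2.
\end{equation}

For $\xi\in\Omega$, let $n=n(\xi)\in\Z^k$ be obtained by rounding each coordinate of $T\xi$ to the nearest integer, with ties rounded up. Then $F_k(\xi)=\|T\xi-n\|_2^2$. We claim that
\begin{equation}\label{eq:Flower}
F_k(\xi)\ge\frac1{32}+\frac18\|Qn\|_2^2.
\end{equation}
If $n=0$, this holds because $F_k(\xi)=\frac k2|\xi|^2\ge\frac14$. If $n\ne0$, then
\[
\frac12\le\|Qn\|_2\le\|n-T\xi\|_2+2^{-k/2}\|T\xi\|_2\le\sqrt{F_k(\xi)}+\frac14 .
\]
Thus $F_k(\xi)\ge\frac1{16}$ and $F_k(\xi)\ge\frac14\|Qn\|_2^2$. The average of these two bounds is \eqref{eq:Flower}.

The coordinates of $T\xi$ with indices $k/2$ and $k$ are $\operatorname{Im}\xi$ and $-\operatorname{Re}\xi$. So, for each $n$, the set $\{\xi\in\Omega:n(\xi)=n\}$ lies in a unit square. We integrate over each such set using \eqref{eq:Flower}, and sum over $n$ using \eqref{eq:mass}. This proves the lemma.
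\end{proof}

The characteristic function of $g(\beps)$ does not supply the large factor $K$ that Lemma \ref{le:freq} requires. We gain it by splitting the $m$ roots into $K$ rotated copies of a smaller set of roots. Alon, Linial and Meshulam \cite{ALM} use a similar splitting into blocks for additive bases over finite fields.

\begin{proof}[Proof of Theorem \ref{th:sigma}]
We first prove the upper bound, for which we may assume that $m$ is large. Let $K$ be the least power of two with $K\ge32(\kappa+2)\log m$, and let $k=m/K$. Then $k$ is a power of two and
\begin{equation}\label{eq:k}
k\ge\frac m{64(\kappa+2)\log m}.
\end{equation}
Let $R$ and $\Omega$ be as in Lemma \ref{le:freq}. Take $\beps$ uniformly at random in $\{\pm1\}^m$, put $X=g(\beps)/2$, and set
\[
\phi(\xi):=\mathbb E\,\ee^{2\pi\ii\ip\xi X}=\prod_{j=1}^m\cos\big(\pi\ip\xi{\zeta_m^j}\big).
\]

We begin with the large frequencies. We have $|\cos\pi x|\le\exp(-\|x\|_{\R/\Z}^2)$. The summands of $F_m$ have period $m$ in $j$, and $\zeta_m^K=\zeta_k$, so $F_m(\xi)=\sum_{l=1}^KF_k(\zeta_m^{-l}\xi)$. The inequality of arithmetic and geometric means gives
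\[
|\phi(\xi)|\le\prod_{l=1}^K\exp\big(-F_k(\zeta_m^{-l}\xi)\big)\le\frac1K\sum_{l=1}^K\exp\big(-KF_k(\zeta_m^{-l}\xi)\big).
\]
Since $\Omega$ is invariant under rotations, Lemma \ref{le:freq} yields
\begin{equation}\label{eq:minor}
\int_\Omega|\phi(\xi)|\,d\xi\le2\ee^{-K/32}\le\frac2{m^2}.
\end{equation}

For $|\xi|\le1/2$, every factor of $\phi$ lies in $[0,1]$. There we have $\phi\ge0$, and also $\phi(\xi)\ge1-\pi^2m|\xi|^2/4$ by \eqref{eq:parseval}. Thus $\phi\ge1/2$ on the disc $|\xi|^2\le2/(\pi^2m)$, and
\begin{equation}\label{eq:major}
\int_{|\xi|\le1/2}\phi(\xi)\,d\xi\ge\frac1{\pi m}.
\end{equation}

We now choose a test function that does not depend on $m$. Fix a nonzero, smooth, real, even function $\chi$ on $\CC$ supported in $|\xi|\le1/2$. Its Fourier transform $\widehat\chi$ is a real Schwartz function. Choose $\rho>0$ large, and then $c_0>0$, so that
\[
\psi(x):=c_0(\rho^2-|x|^2)\,\widehat\chi(x)^2
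\]
has integral $1$. Then $\psi(x)\le0$ for $|x|\ge\rho$. The function $\widehat\psi$ is obtained by applying a differential operator to $\chi*\chi$. It is real, smooth and supported in the unit disc, and $\widehat\psi(0)=1$.

For large $m$ we have $\widehat\psi(\xi/R)\ge1/2$ whenever $|\xi|\le1/2$. Fourier inversion, \eqref{eq:minor} and \eqref{eq:major} then give
\[
R^2\,\mathbb E\,\psi(RX)=\int_{|\xi|\le R}\widehat\psi(\xi/R)\phi(\xi)\,d\xi\ge\frac1{2\pi m}-\frac{2\|\widehat\psi\|_\infty}{m^2}>0.
\]
Hence $|RX|<\rho$ for some choice of signs, and $\sigma_m<2\rho/R=8\rho\sqrt k\,2^{-k/2}$. Together with \eqref{eq:k}, this proves the upper bound.

The lower bound is the usual norm argument (see \cite{Mye,KL}), with a gain from the prime $2$. Write $\zeta=\zeta_m$, fix $\beps$, and let $N$ be the norm from $\mathbb Q(\zeta)$ to $\mathbb Q$. Since $\zeta$ has degree $m$, the number $g=g(\beps)$ is nonzero. Modulo $2\Z[\zeta]$ we have
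\[
(1-\zeta)g\equiv(1-\zeta)\sum_{j=1}^m\zeta^j=2\zeta\equiv0.
\]
As $N(1-\zeta)=2$, it follows that $N(g)\ge2^{m-1}$.

The conjugates of $g$ are the numbers $\sum_j\varepsilon_j\omega^j$ with $\omega^m=-1$. They form $n=m/2$ complex conjugate pairs, and their squared moduli sum to $m^2$ by Parseval's identity. Applying the inequality of the means to the $n-1$ pairs other than $\{g,\bar g\}$, we get
\[
2^{m-1}\le|g|^2\Big(\frac{mn}{n-1}\Big)^{n-1}\le\ee\,m^{n-1}|g|^2 .
\]
This is the stated lower bound.
\end{proof}

\subsection{Proof of Theorem \ref{th:geom}}\label{sec:geom}
Following \cite{MP}, we describe a polygon by its difference body and a sign vector. Let $\be$ be closed with $D(\be)\le1$. After rotating and relabeling, we can write
\[
e_j=\varepsilon_jd_j,\qquad d_j=|e_j|\ee^{\ii\varphi_j},\qquad\varepsilon_j\in\{\pm1\},\qquad0\le\varphi_1\le\dots\le\varphi_m=\pi.
\]
Extend these sequences to all $j\in\Z$ by $\varphi_{j+m}=\varphi_j+\pi$, $d_{j+m}=-d_j$ and $\varepsilon_{j+m}=-\varepsilon_j$. Define
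\[
z_j:=-\frac12\sum_{l=j+1}^{j+m}d_l,\qquad\gamma_j:=\varphi_{j+1}-\varphi_j,\qquad w_j:=-\ii\,\ee^{\ii(\varphi_j+\varphi_{j+1})/2}.
\]
Then $z_{j+m}=-z_j$, $z_j-z_{j-1}=d_j$ and $|z_j|\le D(\be)\le1$. Moreover $\gamma_j\ge0$, $\sum_{j=1}^m\gamma_j=\pi$, and
\begin{equation}\label{eq:grad}
\ee^{\ii\varphi_j}-\ee^{\ii\varphi_{j+1}}=q(\gamma_j)w_j.
\end{equation}
The next lemma is a stability version of Reinhardt's inequality. It starts from the decomposition of the deficit used in \cite[Section 4]{GL}.

\begin{lemma}\label{le:stab}
Suppose that $\delta:=m\ell-p(\be)\le1/(3m^3)$. Then $h/2<\gamma_j<3h/2$ for all $j$, and
\[
\sum_{j=1}^m|z_j-w_j|^2\le2m\delta,\qquad
|g(\beps)|\le\sum_{j=1}^m\Big|\frac{e_j}\ell-\varepsilon_j\zeta_m^j\Big|\le\frac{10}3m^2\sqrt\delta.
\]
\end{lemma}

\begin{proof}
Summation by parts and \eqref{eq:grad} give
\[
p(\be)=\sum_{j=1}^m\ip{z_j-z_{j-1}}{\ee^{\ii\varphi_j}}=\sum_{j=1}^mq(\gamma_j)\ip{z_j}{w_j}.
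\]
Since $|z_j|\le1=|w_j|$, we have $1-\ip{z_j}{w_j}\ge\frac12|z_j-w_j|^2$. Also $-q''(\gamma)\ge\gamma/(2\pi)$ on $[0,\pi]$, so Taylor's formula gives
\[
q(h)+q'(h)(\gamma-h)-q(\gamma)\ge(\gamma-h)^2\int_0^1\frac{(1-t)^2h}{2\pi}\,dt=\frac{(\gamma-h)^2}{6m}
\]
on that interval. Using $\sum_j(\gamma_j-h)=0$, we obtain
\[
\delta\ge\frac1{6m}\sum_{j=1}^m(\gamma_j-h)^2+\frac12\sum_{j=1}^mq(\gamma_j)|z_j-w_j|^2.
\]
In particular $(\gamma_j-h)^2\le2/m^2<h^2/4$. Hence $q(\gamma_j)\ge1/m$, and the first two assertions follow.

Put $\Gamma=\sum_{j=1}^m|\gamma_j-h|$, so that $\Gamma\le m\sqrt{6\delta}$. Since $\varphi_0=0$ and $\varphi_m=\pi$, we have $|\varphi_j-jh|\le\Gamma/2$. We compare the two identities
\[
w_j-w_{j-1}=-\ii\ee^{\ii\varphi_j}\big(\ee^{\ii\gamma_j/2}-\ee^{-\ii\gamma_{j-1}/2}\big),\qquad
\ell\ee^{\ii\varphi_j}=-\ii\ee^{\ii\varphi_j}\big(\ee^{\ii h/2}-\ee^{-\ii h/2}\big),
\]
and find that
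\[
|d_j-\ell\zeta_m^j|\le|z_j-w_j|+|z_{j-1}-w_{j-1}|+\frac{|\gamma_j-h|+|\gamma_{j-1}-h|}2+\frac{\ell\,\Gamma}2 .
\]
The sum over $j\in[m]$ is at most $2m\sqrt{2\delta}+(1+\pi/2)\Gamma\le10m\sqrt\delta$. Dividing by $\ell\ge3/m$ and using $\sum_je_j=0$ gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:geom}]
We start with the lower bound in (i). If $\delta_m\le1/(3m^3)$, it follows from Lemma \ref{le:stab} applied to an optimal polygon. Otherwise it follows from $\sigma_m^2\le m$.

For the constructions, fix $\beps$ with $|g(\beps)|=\sigma_m$, and write $\sigma=\sigma_m$, $g=g(\beps)$ and $u_j=\varepsilon_j\zeta_m^j$. The vectors $\pm\ell u_j$ are the edges of a regular $2m$-gon inscribed in the unit circle. If $\sigma=0$, then $(\ell u_j)_j$ is closed, and by \eqref{eq:zono} its polygon has diameter $1$ and width $\cos\frac h2$. All assertions then hold, so we assume that $\sigma>0$.

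The upper bound in (i) follows from (ii) for large $m$, and for the other $m$ by increasing $C$. To prove (ii) and (iii) we use a consequence of Brouwer's theorem: a continuous map $\Psi:\CC\to\CC$ with $\ip{\Psi(y)}y>0$ on the circle $|y|=r$ has a zero in the disc $|y|\le r$.

(ii) For $y\in\CC$, put $\eta_j=\frac1m\ip y{u_j-g/m}$. Then $\sum_j\eta_j=0$, and \eqref{eq:parseval} gives
\[
|\eta_j|\le\frac{2|y|}m,\qquad\sum_{j=1}^m\eta_j^2\le\frac{|y|^2}{2m},\qquad\sum_{j=1}^m|\eta_j|\le\frac{|y|}{\sqrt2}.
\]
Define $t_0,\dots,t_m$ by $t_j-t_{j-1}=\eta_j$ and $\max_jt_j+\min_jt_j=0$. These numbers depend continuously on $y$. Since $t_m=t_0$, we have $|t_j|\le\frac14\sum_l|\eta_l|\le|y|/(4\sqrt2)$. Put $\tau_j=(t_j+t_{j-1})/2$ and
\[
z_j:=-\ii\,\ee^{\ii((j+1/2)h+t_j)},\qquad
e_j:=\varepsilon_j(z_j-z_{j-1})=q(h+\eta_j)\ee^{\ii\tau_j}u_j.
\]
We look for a zero of $\Psi(y):=\sum_je_j$. For $|y|\le1$,
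\[
q(h+\eta_j)\ee^{\ii\tau_j}=\ell+\eta_j+\ii\ell\tau_j+O\big(|y|/m^3+|y|^2/m\big),
\]
with an absolute implied constant. By \eqref{eq:parseval} and $|g|^2\le m$,
\begin{gather*}
\sum_{j=1}^m\eta_j\ip{u_j}y=\frac{|y|^2}2-\frac{\ip gy^2}{m^2}\ge\Big(\frac12-\frac1m\Big)|y|^2,\\
\ell\sum_{j=1}^m|\tau_j\ip{\ii u_j}y|\le\frac\pi m\cdot\frac{|y|}{4\sqrt2}\cdot\frac{m|y|}{\sqrt2}=\frac\pi8|y|^2.
\end{gather*}
On the circle $|y|=40\sigma/m$ we also have $|y|\le40/\sqrt m$ and $\ell|\ip gy|\le\frac\pi{40}|y|^2$. On that circle, therefore,
\[
\ip{\Psi(y)}y\ge\Big(\frac12-\frac\pi8-\frac\pi{40}-O(m^{-1/2})\Big)|y|^2,
\]
which is positive for large $m$. So $\be$ is closed for some $y$ with $|y|\le40\sigma/m$.

For this $y$ we have $0<h+\eta_j<2h$. The points $z_1,\dots,z_m,-z_1,\dots,-z_m$ thus lie in cyclic order on the unit circle, with angular gaps $h+\eta_j$. By \eqref{eq:zono}, the convex $m$-gon with edges $e_j$ has diameter $1$ and width
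\[
\min_j\cos\frac{h+\eta_j}2\ge\cos\frac h2-\frac{h|y|}m\ge\cos\frac h2-\frac{40\pi\sigma}{m^3}.
\]
Since $|q''|\le h/2$ on $[0,2h]$, its perimeter is
\[
\sum_{j=1}^mq(h+\eta_j)\ge m\ell-\frac h4\sum_{j=1}^m\eta_j^2\ge m\ell-\frac{200\pi\sigma^2}{m^4}.
\]

(iii) This time put $e_j=u_j\exp(\ii\ip y{\ii u_j})$ and $\Psi(y)=\sum_je_j$. By \eqref{eq:parseval},
\[
\ip{\Psi(y)}y\ge-\sigma|y|+\frac m2|y|^2-\frac m2|y|^3.
\]
This is positive on $|y|=4\sigma/m$ when $m>64$, because then $|y|<1/2$. So $\be$ is closed for some $|y|\le4\sigma/m$. We have $p(\be)=m$ and $\sum_j|e_j-u_j|\le4\sigma$. Comparison with the regular $2m$-gon gives $D(\be)\le1/\ell+2\sigma$, and hence
\[
\frac{p(\be)}{D(\be)}\ge m\ell(1-2\sigma\ell)\ge m\ell-\frac{2\pi^2\sigma}m.\qedhere
\]
\end{proof}

\section{The structure of optimal frames and optimal polygons: Proof of Theorem \ref{th:struct}}\label{sec:struct}

\subsection{Diameters of optimal polygons}
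By a \emph{diameter} of a polygon $P$ we mean a pair of vertices at maximal distance. If this distance is $1$, the diameters correspond to the antipodal pairs of vertices of $P-P$ that lie on the unit circle. The following theorem is proved at the end of the section.

\begin{theorem}\label{th:sat}
Let $m\ge3$, and let $P$ be an optimal $m$-gon. Then $P-P$ has $2m$ vertices, all on the unit circle. Equivalently, $P$ has $m$ diameters.
\end{theorem}

\subsection{Proof of Theorem \ref{th:struct}}
\begin{proof}[Proof of Theorem \ref{th:struct}]
(i) Suppose that $\bA$ is optimal but not tight. After scaling and rotating, $\bM:=\bA^T\bA=\operatorname{diag}(1,t)$ with $0<t<1$. Put $\bB=\bA\bM^{-1/2}$, so that $\bB^T\bB$ is the identity and $U_\bB=U_\bA=1$. If $v$ is a unit eigenvector for the least eigenvalue of $\bB_I^T\bB_I$, then
\begin{equation}\label{eq:compare}
\lambda_{\min}(\bB_I^T\bB_I)\ge\|\bM^{-1/2}v\|_2^2\,\lambda_{\min}(\bA_I^T\bA_I)\ge\lambda_{\min}(\bA_I^T\bA_I).
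\end{equation}
If the two ends of \eqref{eq:compare} are equal and positive, then $v$ lies on the real axis. By Theorem \ref{th:BW} and the optimality of $\bA$, we have $L_\bB=L_\bA>0$, so $\bB$ is optimal too.

Let $b_j\in\CC$ be the rows of $\bB$, and let $e_j=b_j^2$. Then $\be$ is closed and $p(\be)=2$. For $|v|=1$,
\[
\sum_{j\in I}\ip{b_j}v^2=\frac12\sum_{j\in I}|e_j|+\frac12\ip{e_I}{v^2}.
\]
When $e_I\ne0$, this is least for $v^2=-e_I/|e_I|$. It follows that
\[
\lambda_{\min}(\bB_I^T\bB_I)+\lambda_{\min}(\bB_{I^c}^T\bB_{I^c})=1-|e_I|.
\]
If $|e_I|=D(\be)$, this sum equals $L_\bB^2=L_\bA^2$. Then \eqref{eq:compare} is an equality for both $I$ and $I^c$, with a positive value for at least one of them. Hence $e_I=-e_{I^c}$ is real.

So every longest $e_I$ is real. The $e_j$ are not all real, since otherwise $p(\be)=2D(\be)$. Multiply the imaginary parts of all $e_j$ by a common factor slightly larger than $1$. This keeps $\be$ closed, leaves $D(\be)$ unchanged and increases $p(\be)$. By Theorem \ref{th:XXZ}, this contradicts the optimality of $\bB$.

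(ii) For $m=4$ it suffices to take $C$ large, because $\sigma_4>0$. Let $m\ne4$. By (i) and Theorem \ref{th:XXZ}, we can scale the frame so that the numbers $e_j=\ell a_j^2$ are the edges of an optimal polygon. Either $\delta_m=0$, or \eqref{eq:bingane} gives $\delta_m<1/(3m^3)$. After rotating and relabeling, Lemma \ref{le:stab} and Theorem \ref{th:geom} (i) yield
\[
|g(\beps)|\le\sum_{j=1}^m|a_j^2-\nu_j(\beps)^2|\le C\sigma_m.
\]
If $|\nu|=1$, one of $|a-\nu|$ and $|a+\nu|$ is at least $1$, so $\dist(a,\nu)\le|a^2-\nu^2|$. Together with Theorem \ref{th:sigma}, this proves (ii).

(iii) If $m$ is not a power of two, then $\sigma_m=0$ and (ii) shows that the norms are equal. Conversely, suppose that they are equal. The associated optimal polygon $P$ is then equilateral. By Theorem \ref{th:sat}, $P-P$ is an equilateral $2m$-gon inscribed in the unit circle, so its sides have length $\ell$. Hence $\delta_m=0$, and $m$ is not a power of two.
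\end{proof}

\subsection{Proof of Theorem \ref{th:sat}}
The multiplier argument below is that of Guo and Luo \cite{GL}. Lemma \ref{le:stab} replaces their numerical certificates and makes it uniform in $m$.

\begin{proof}[Proof of Theorem \ref{th:sat}]
We use the notation from the beginning of Section \ref{sec:geom} for the edges of $P$, so that $P-P$ is the convex hull of the points $\pm z_j$. If $m$ is not a power of two, then $\delta_m=0$. Lemma \ref{le:stab} gives $z_j=w_j$, and we are done. For $m=4$ and $m=8$, the optimal polygons are known \cite{Tam,AHM} and have $m$ diameters.

Let $m=2^s\ge16$. By \eqref{eq:bingane} we have $\delta_m<1/(24m^3)$. Lemma \ref{le:stab} then gives, for distinct $j,l\in[m]$,
\begin{equation}\label{eq:local}
|z_j-w_j|<\frac{0.3}m,\qquad|\ip{w_j}{\ii w_l}|\ge\sin\frac h2\ge\frac{1.5}m,\qquad0<q(\gamma_l)\le3q(\gamma_j).
\end{equation}
In particular, all $z_j$ and all $d_j$ are nonzero. As $\gamma_j>0$, the points $\pm z_j$ are the vertices of a strictly convex $2m$-gon, and this remains true under small perturbations.

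Put $c_j=\varepsilon_j-\varepsilon_{j+1}\in\{0,\pm2\}$. The condition $\sum_je_j=0$ reads $\sum_{j=1}^mc_jz_j=0$. By \eqref{eq:zono}, the point $(z_1,\dots,z_m)$ is a local maximizer of $\sum_j|z_j-z_{j-1}|$, where $z_0=-z_m$, subject to this linear condition and to $|z_j|\le1$. The constraints are convex, and the origin is strictly feasible. So Lagrange multipliers exist. By \eqref{eq:grad}, there are $\lambda\in\CC$ and $\mu_j\ge0$ with
\[
q(\gamma_j)w_j=\mu_jz_j+c_j\lambda,\qquad\mu_j(1-|z_j|)=0,\qquad j\in[m].
\]

Suppose that $|z_j|<1$ for some $j$. Then $q(\gamma_j)w_j=c_j\lambda$, so $c_j\ne0$. Since $\sum_lc_lz_l=0$, there is another index $l\in[m]$ with $c_l=\pm c_j$. For this index, $q(\gamma_l)w_l\mp q(\gamma_j)w_j=\mu_lz_l$. Taking the inner product with $\ii z_l$ and using \eqref{eq:local}, we obtain
\[
\frac{1.2}m\le|\ip{w_j}{\ii z_l}|=\frac{q(\gamma_l)}{q(\gamma_j)}|\ip{w_l}{\ii z_l}|\le\frac{0.9}m.
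\]
This contradiction shows that $|z_j|=1$ for all $j$.
\end{proof}

\section{Discussion and Future Work}\label{sec:disc}
For large $m=2^s$, we have shown that
\[
\frac{c\,m}{\log m}\le\log\frac1{\Delta_m}\le\frac m2\log m.
\]
We have not determined the exact order of $\log(1/\Delta_m)$. By Theorem \ref{th:main} (i), this is now purely a question about $\sigma_m$. If the $2^m$ numbers $g(\beps)$ behaved like random points in a disc of radius about $\sqrt m$, the smallest would have modulus $2^{-m/2+o(m)}$. This heuristic agrees with the values $\delta_{32}\approx2^{-43}$ and $\delta_{64}\approx2^{-75}$ found in \cite{GL}, and it suggests the following.

\begin{conjecture}
As $m\to\infty$ through powers of two, $\Delta_m=2^{-m+o(m)}$.
\end{conjecture}

Each direction seems to need a new idea. The factor $\log n$ in Theorem \ref{th:RM} cannot be removed, as the lattice $\Z^n$ shows. A better upper bound by our method would therefore have to use more about the lattice in Lemma \ref{le:freq} than its weak stability. A lower bound of the form $\ee^{-Cm}$ would have to go beyond the norm argument in an instance of Myerson's problem \cite{Mye} on small sums of roots of unity. It would also be useful to have an efficient algorithm that finds signs achieving the upper bound of Theorem \ref{th:sigma}.

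\begin{thebibliography}{99}

\bibitem{ALM} N. Alon, N. Linial and R. Meshulam, \emph{Additive bases of vector spaces over prime fields}, J. Combin. Theory Ser. A 57 (1991), 203--210.

\bibitem{AHM} C. Audet, P. Hansen and F. Messine, \emph{The small octagon with longest perimeter}, J. Combin. Theory Ser. A 114 (2007), 135--150.

\bibitem{BW} R. Balan and Y. Wang, \emph{Invertibility and robustness of phaseless reconstruction}, Appl. Comput. Harmon. Anal. 38 (2015), 469--488.

\bibitem{BMS} S. Bettin, G. Molteni and C. Sanna, \emph{Small values of signed harmonic sums}, arXiv:1806.05402.

\bibitem{Bin1} C. Bingane, \emph{Tight bounds on the maximal perimeter and the maximal width of convex small polygons}, J. Global Optim. (2022); arXiv:2010.02490.

\bibitem{Bin2} C. Bingane, \emph{Maximal perimeter and maximal width of a convex small polygon}, arXiv:2106.11831.

\bibitem{BA} C. Bingane and C. Audet, \emph{Tight bounds on the maximal perimeter of convex equilateral small polygons}, arXiv:2105.10618.

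\bibitem{Gra} D. R. Grayson, \emph{Reduction theory using semistability}, Comment. Math. Helv. 59 (1984), 600--634.

\bibitem{GL} J. Guo and Y. Luo, \emph{Reinhardt's maximum-perimeter polygon problem for $n=16$, $32$, and $64$}, arXiv:2608.08001.

\bibitem{KMS} O. Klurman, M. Munsch and Y.-C. Sun, \emph{Small values of signed harmonic sums and logarithmic means of multiplicative functions}, arXiv:2605.04694.

\bibitem{KL} S. V. Konyagin and V. F. Lev, \emph{On the distribution of exponential sums}, Integers 0 (2000), A1.

\bibitem{LRR} B. Letwin, V. Reis and T. Rothvoss, \emph{Strongly log-concave measures and lattices}, arXiv:2610.29238.

\bibitem{Mos} M. J. Mossinghoff, \emph{An isodiametric problem for equilateral polygons}, Contemp. Math. 457 (2008), 237--252.

\bibitem{MP} B. Mulansky and A. Potschka, \emph{A zonogon approach for computing small polygons of maximum perimeter}, arXiv:2404.01841.

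\bibitem{Mye} G. Myerson, \emph{How small can a sum of roots of unity be?}, Amer. Math. Monthly 93 (1986), 457--459.

\bibitem{RS} O. Regev and N. Stephens-Davidowitz, \emph{A reverse Minkowski theorem}, Ann. of Math. (2) 199 (2024), 1--49.

\bibitem{Rei} K. Reinhardt, \emph{Extremale Polygone gegebenen Durchmessers}, Jahresber. Deutsch. Math.-Verein. 31 (1922), 251--270.

\bibitem{Tam} N. K. Tamvakis, \emph{On the perimeter and the area of the convex polygon of a given diameter}, Bull. Greek Math. Soc. 28 (1987), 115--132.

\bibitem{XXX} Y. Xia, Z. Xu and Z. Xu, \emph{Stability in phase retrieval: characterizing condition numbers and the optimal vector set}, Math. Comp. 94 (2025), 2931--2960.

\bibitem{XXZ} Z. Xu, Z. Xu and X. Zhang, \emph{Optimal frames for phase retrieval from edge vectors of optimal polygons}, arXiv:2510.04099.

\bibitem{XLWZ} F. Xue, Y. Lian, J. Wang and Y. Zhang, \emph{A note on the maximal perimeter and maximal width of a convex small polygon}, arXiv:2108.13284.

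\end{thebibliography}

\end{document}
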